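# Join restriction presheaves are the free cocompletion: a proof by nerve and realisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin proved that the join restriction presheaves on a small join restriction category form its free cocompletion, and identified them with a partial map category of sheaves. We give short direct proofs of both theorems. The extension of a functor is its ordinary left Kan extension, computed among *all* partial maps. It preserves restrictions by a one-line calculation. One explicit nerve proves both that the extension is cocontinuous and that colimits of total maps of presheaves remain colimits among partial maps.

## 1. Introduction

Write $\widehat{\mathbf X}=\mathsf{PSh}_{jr}(\mathbf X)$ for the category of join restriction presheaves on $\mathbf X$. Definitions are recalled in Sections 2 and 7. We prove the two main results of Lin [8] at full strength.

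**Theorem A.** *Let $\mathbf X$ be a small join restriction category. Then $\widehat{\mathbf X}$ is a cocomplete join restriction category, and the Yoneda embedding $\mathsf y\colon\mathbf X\to\widehat{\mathbf X}$ is a join restriction functor. For every cocomplete join restriction category $\mathbf E$, the functor*
$$(-)\circ\mathsf y\colon\ \mathbf{jrCocomp}(\widehat{\mathbf X},\mathbf E)\longrightarrow\mathbf{jrCat}(\mathbf X,\mathbf E)$$
*is an equivalence of categories.*

**Theorem B.** *Let $(\mathbf C,\mathcal M)$ be a small geometric $\mathcal M$-category. Then $\mathsf{Par}(\mathsf{Sh}_{\mathcal M}(\mathbf C))$ and $\mathsf{PSh}_{jr}(\mathsf{Par}(\mathbf C,\mathcal M))$ are equivalent as join restriction categories.*

### Previous work

Garner and Lin [4] proved the analogues of these theorems without joins. Lin's proof [8], which also forms the subject of part of his thesis [9], builds on their results in five stages.

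1. It characterises geometric $\mathcal M$-categories by pullback-stable colimits of matching diagrams, and shows that the sheaves form such an $\mathcal M$-category.
2. It shows that the $\mathcal M$-subobject classifier is a sheaf, and uses local cartesian closedness to obtain partial map classifiers.
3. It obtains a universal property for $\mathcal M$-categories. This uses a theorem of Kelly and the Garner–Lin theorem that left Kan extensions along Yoneda preserve $\mathcal M$-maps and their pullbacks.
4. It transports this property along the Cockett–Lack 2-equivalence and the biadjunction that splits restriction idempotents.
5. It restricts the Garner–Lin equivalence of presheaf categories to obtain Theorem B, and then deduces Theorem A.

I know of no other proof. Arkor and McDermott [1] expect their formal theory of cocompletions to cover the case without joins, but leave that application to future work.

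### What is new

The contribution is the proof. Theorem A is proved without $\mathcal M$-categories, subobject classifiers, local cartesian closedness, transport of universal properties, or any result of [4] or [8]. Three arguments replace them.

* The ordinary Kan extension along $\mathsf y$ exists (Lemma 7). It preserves restrictions by the single equation (6), so no preservation of pullbacks has to be proved.
* One nerve (Lemma 6) gives both of the required colimit-preservation statements. No colimit of sheaves is ever computed.
* Cocontinuous functors preserve joins because they preserve jointly epic families (Lemma 3). Matching diagrams are not needed.

The nerve–realisation pattern is Kan's. The correspondence between joins and amalgamations is Lin's idea. We apply it on a site where it amounts to sorting elements by their restrictions. Lemma 4 collects facts from [4, 8], the distributive law in Lemma 1 is due to Guo [5] in the case of maps, and the cancellation in Lemma 2 is used for coproducts in [3, Lemma 2.1]. All of these are reproved here.

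As I recall, Lin's thesis also studies colimits weighted by restriction presheaves. I have not been able to consult its full text, and I claim no priority for the notion called "realisation" below or for its existence.

Beyond elementary category theory, Theorem A uses only the following standard fact [7, C2.1–C2.2].

> **(S)** Suppose a small category has a collection of covering families that is stable under pullback. The presheaves satisfying the sheaf condition for these families are the sheaves for the Grothendieck topology they generate, and they form a cocomplete category.

Theorem B also uses the Cockett–Lack representation theorem, stated in Section 7. Lin's proof uses both of these as well.

## 2. Definitions

Categories are locally small. Families and colimits are small and may be empty. We write $gf$ for $g\circ f$.

A **restriction category** [2, 6] assigns to each $f\colon A\to B$ a map $\bar f\colon A\to A$ such that
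$$f\bar f=f,\qquad \bar f\,\bar g=\bar g\,\bar f,\qquad \overline{g\bar f}=\bar g\,\bar f,\qquad \bar h f=f\,\overline{hf}.$$
We call these axioms (R1)–(R4). The maps $\bar f\colon A\to A$ are the *restriction idempotents*. They satisfy $\bar e=e$ and form a meet-semilattice $\mathcal O(A)$ under composition.

A map $f$ is *total* if $\bar f=1$. Monomorphisms are total by (R1), and the total maps of $\mathbf E$ form a subcategory $\mathsf{Tot}\,\mathbf E$. A *restriction functor* is a functor preserving the operation $f\mapsto\bar f$.

A **restriction presheaf** on $\mathbf X$ is a presheaf $P$, with action written $xf$, together with an element $\bar x\in\mathcal O(A)$ for each $x\in PA$. We require
$$x\bar x=x,\qquad \overline{xe}=\bar x e,\qquad \bar x f=f\,\overline{xf}$$
for $e\in\mathcal O(A)$ and $f\colon B\to A$. Representables are examples, so statements about elements apply to maps too. We have
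$$\overline{\bar x f}=\overline{xf},\tag{1}$$
because $\overline{\bar xf}=\overline{f\,\overline{xf}}=\overline{xf}\,\bar f=\overline{xf\bar f}$.

Each $PA$ is partially ordered by $x\le z\iff x=z\bar x$. The axioms immediately give:

* $xe\le x$ for $e\in\mathcal O(A)$;
* if $x\le z$, then $\bar x\le\bar z$ and $xf\le zf$;
* if $x\le z$ and $\bar x=\bar z$, then $x=z$.

A family $(x_i)$ in $PA$ is *compatible* if $x_i\bar x_j=x_j\bar x_i$ for all $i,j$. A family with an upper bound $z$ is compatible, since both sides equal $z\bar x_i\bar x_j$.

A **join restriction category** is a restriction category in which every compatible family of parallel maps has a join, and
$$\text{(J1)}\quad\overline{\textstyle\bigvee x_i}=\textstyle\bigvee\bar x_i,\qquad\qquad\text{(J2)}\quad(\textstyle\bigvee x_i)f=\textstyle\bigvee x_if.$$
In particular, $\mathcal O(A)$ is closed under joins. A **join restriction presheaf** on such a category is a restriction presheaf in which every compatible family of elements has a join satisfying (J1) and (J2). The maps of $\widehat{\mathbf X}$ are *all* natural transformations between join restriction presheaves.

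A restriction category $\mathbf E$ is *split* if each restriction idempotent is $mr$ for some $m,r$ with $rm=1$. It is **cocomplete** if it is split, $\mathsf{Tot}\,\mathbf E$ is cocomplete, and $\mathsf{Tot}\,\mathbf E\to\mathbf E$ preserves colimits. A restriction functor is **cocontinuous** if the induced functor between categories of total maps preserves colimits.

The objects of $\mathbf{jrCat}(\mathbf X,\mathbf E)$ are the *join restriction functors*, that is, the restriction functors preserving joins. The objects of $\mathbf{jrCocomp}(\mathbf D,\mathbf E)$ are the cocontinuous restriction functors. In both categories the morphisms are natural transformations with total components.

## 3. Three elementary lemmas

Over a join restriction category, call $z$ a **gluing** of $(x_i)$ if $z$ is an upper bound of the family and $\bar z=\bigvee\bar x_i$.

**Lemma 1.** *A restriction presheaf on a join restriction category is a join restriction presheaf if and only if every compatible family has exactly one gluing. In that case the gluing is the join, and $x(\bigvee e_i)=\bigvee xe_i$ for restriction idempotents $e_i$.*

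*Proof.* In a join restriction presheaf, the join is a gluing by (J1). Any gluing lies above the join and has the same restriction, so equals it.

Conversely, suppose gluings exist uniquely, and let $z$ glue $(x_i)$. If $w$ is any upper bound, then $\bar z\le\bar w$, so $w\bar z$ is also a gluing. Hence $z=w\bar z\le w$. Thus $z$ is the join, and (J1) holds. Next, $zf$ is an upper bound of $(x_if)$. By (1) and the join axioms in the base category,
$$\overline{zf}=\overline{(\textstyle\bigvee\bar x_i)f}=\textstyle\bigvee\overline{\bar x_if}=\bigvee\overline{x_if}.$$
So $zf$ glues $(x_if)$, which gives (J2).

Finally, let $e=\bigvee e_i$. Then $xe$ is an upper bound of $(xe_i)$ with restriction $e\bar x=\bigvee e_i\bar x=\bigvee\overline{xe_i}$, so it is their gluing. ∎

**Lemma 2.** *Let $\mathbf E$ be a restriction category.*

(a) *If $(u_i)$ is jointly epic and $\overline{gu_i}=\bar u_i$ for all $i$, then $g$ is total.*

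(b) *A cocone in $\mathsf{Tot}\,\mathbf E$ that is a colimit in $\mathbf E$ is a colimit in $\mathsf{Tot}\,\mathbf E$.*

*Proof.* For (a), we have $\bar gu_i=u_i\overline{gu_i}=u_i$, so $\bar g=1$. For (b), the map induced by any other total cocone is total by (a). ∎

**Lemma 3.** *A cocontinuous restriction functor $G\colon\mathbf D\to\mathbf E$ between cocomplete join restriction categories preserves joins.*

*Proof.* The map $G(\bigvee f_i)$ is an upper bound of $(Gf_i)$ with restriction $G(\bigvee\bar f_i)$. By Lemma 1 it therefore suffices to treat a join $e=\bigvee e_i$ of restriction idempotents.

Split $e=mr$ and $e_i=m_ir_i$, and put $a_i=rm_i$. Then $ma_i=m_i$, so $a_i$ is monic and hence total. The $a_i$ are jointly epic. Indeed, $ga_i=g'a_i$ for all $i$ gives $gre_i=g're_i$. Taking joins gives $gr=g'r$, and so $g=g'$.

Joint epicity says that the map induced on the coproduct is epic, which is a pushout condition. It is therefore preserved by the colimit-preserving composite $\mathsf{Tot}\,\mathbf D\to\mathsf{Tot}\,\mathbf E\to\mathbf E$. So the $Ga_i$ are jointly epic in $\mathbf E$.

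Put $d=\bigvee Ge_i\le Ge$. Since $d\,Gm_i=Gm_i$, we have $d\,Gm\,Ga_i=Gm\,Ga_i$ for all $i$. Hence $d\,Gm=Gm$. Thus $d\,Ge=Ge$, and $d=Ge$. ∎

## 4. The category of join restriction presheaves

From now on $\mathbf X$ is a small join restriction category. For a map $\alpha\colon P\to Q$ in $\widehat{\mathbf X}$, define
$$\bar\alpha(x)=x\,\overline{\alpha x}.$$
This is natural, since $x\,\overline{\alpha x}\,f=xf\,\overline{\alpha(xf)}$. From $\alpha x=(\alpha x)\bar x$ we get $\overline{\alpha x}\le\bar x$. Therefore
$$\bar\alpha(x)=x\iff\overline{\alpha x}=\bar x.\tag{2}$$
So the total maps are exactly those that preserve restrictions of elements.

For $x\in PA$, let $\hat x\colon\mathsf yA\to P$ be the map $f\mapsto xf$. Its restriction sends $f$ to $f\,\overline{xf}=\bar xf$, so
$$\overline{\hat x}=\mathsf y\bar x.\tag{3}$$

**Lemma 4.** *$\widehat{\mathbf X}$ is a split join restriction category, and $\mathsf y$ is a join restriction functor.*

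*Proof.* For $\alpha,\beta$ with a common domain, naturality gives
$$(\beta\bar\alpha)(x)=(\beta x)\,\overline{\alpha x}.$$
Taking $\beta=\alpha$ gives (R1). All the maps in (R2) and (R3) send $x$ to $x\,\overline{\alpha x}\;\overline{\beta x}$. For (R4), both $\bar\gamma\alpha$ and $\alpha\,\overline{\gamma\alpha}$ send $x$ to $(\alpha x)\,\overline{\gamma\alpha x}$.

The same formula shows that order and compatibility of maps are pointwise. The pointwise join of a compatible family $(\alpha_i)$ is natural by (J2) in the codomain, so it is the join in $\widehat{\mathbf X}$. It clearly satisfies (J2). It satisfies (J1) because $x\bigvee\overline{\alpha_ix}=\bigvee x\,\overline{\alpha_ix}$ by Lemma 1.

A restriction idempotent $\varepsilon$ on $P$ splits through its presheaf $P_\varepsilon$ of fixed points, which inherits restrictions from $P$. It remains to check that $P_\varepsilon$ is closed under joins. If $z=\bigvee x_i$ with each $x_i$ fixed, then $x_i=\varepsilon(z\bar x_i)=(\varepsilon z)\bar x_i$. Hence $z\le\varepsilon z\le z$.

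Finally, $\mathsf y$ preserves restrictions by (3), and joins by (J2). ∎

To obtain colimits of total maps we use a small category $\mathbf K$, called $\mathsf{Total}(\mathsf K_r\mathbf X)$ in [2].

* Its objects are pairs $(A,e)$ with $e\in\mathcal O(A)$.
* An arrow $(B,d)\to(A,e)$ is a map $f\colon B\to A$ with $\bar f=d$ and $ef=f$.
* Composition is that of $\mathbf X$, and the identity of $(A,e)$ is $e$.

For $e'\le e$, call $e'\colon(A,e')\to(A,e)$ an *inclusion*. It is monic, and an arrow $f$ factors through it exactly when $e'f=f$. For composable arrows $g$ and $f\colon(B,d)\to(A,e)$ of $\mathbf K$, we have $\overline{fg}=\bar g$, so (R4) gives
$$e'fg=fg\iff\overline{e'fg}=\bar g\iff\overline{e'f}\,g=g.\tag{4}$$
Thus the pullback of this inclusion along $f$ is the inclusion $(B,\overline{e'f})\to(B,d)$.

A *cover* of $(A,e)$ is a family of inclusions $(A,e_i)\to(A,e)$ with $\bigvee e_i=e$. Covers are stable under pullback, since $\bigvee\overline{e_if}=\overline{ef}=d$.

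**Lemma 5.** *The formula $P^\circ(A,e)=\{x\in PA:\bar x=e\}$ defines an equivalence $\mathsf{Tot}\,\widehat{\mathbf X}\simeq\mathsf{Sh}(\mathbf K)$. In particular, $\mathsf{Tot}\,\widehat{\mathbf X}$ is cocomplete.*

*Proof.* For any restriction presheaf $P$, equation (1) shows that the action of $P$ makes $P^\circ$ a presheaf on $\mathbf K$.

Conversely, given a presheaf $S$ on $\mathbf K$, put $PA=\coprod_{e\in\mathcal O(A)}S(A,e)$. For $x\in S(A,e)$, put $\bar x=e$ and define $xf$ by acting on $x$ with the arrow
$$ef\colon(B,\overline{ef})\to(A,e).$$
This action is unital, and it is associative because $(ef)(\overline{ef}\,g)=efg$. The three restriction presheaf axioms read $xe=x$, $\overline{ed}=ed$ and $ef=f\,\overline{ef}$, and these all hold.

Since $xf=x(\bar xf)$ in any restriction presheaf, the two constructions are mutually inverse up to canonical isomorphism. The same identity and (2) show that total maps $P\to Q$ correspond to natural transformations $P^\circ\to Q^\circ$.

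A matching family in $P^\circ$ for a cover $(e_i)$ consists of elements $x_i$ with $\bar x_i=e_i$ and $x_ie_j=x_je_i$. So matching families for covers are exactly compatible families, and their amalgamations are exactly gluings. By Lemma 1, $P^\circ$ is a sheaf if and only if $P$ is a join restriction presheaf. Cocompleteness follows from (S). ∎

## 5. Nerve and realisation

Let $F\colon\mathbf X\to\mathbf E$ be a restriction functor and let $P\in\widehat{\mathbf X}$. A **$P$-cocone** under $F$ with vertex $Z$ is a family of maps
$$c_x\colon FA\to Z\quad(A\in\mathbf X,\ x\in PA)\qquad\text{with}\qquad c_{xf}=c_x\,Ff.$$
This is an ordinary cocone on $\mathrm{el}\,P\to\mathbf X\to\mathbf E$, where the category of elements $\mathrm{el}\,P$ has arrows $f\colon xf\to x$. Its legs need not be total.

A **realisation** of $P$ along $F$ is a $P$-cocone $u$ that is a colimit in the ordinary category $\mathbf E$ and satisfies $\bar u_x=F\bar x$ for all $x$.

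For example, by the Yoneda lemma, the $P$-cocones under $\mathsf y$ with vertex $Q$ correspond to the maps $P\to Q$. Together with (3), this says that
$$(\hat x)_x\ \text{ is a realisation of }P\text{ along }\mathsf y.\tag{5}$$

**Lemma 6 (nerve).** *Let $F\colon\mathbf X\to\mathbf E$ be a join restriction functor, and let $Z\in\mathbf E$. There is an object $NZ\in\widehat{\mathbf X}$ such that total maps $P\to NZ$ correspond bijectively to $P$-cocones under $F$ with vertex $Z$, naturally in $P\in\mathsf{Tot}\,\widehat{\mathbf X}$.*

*Proof.* Put
$$NZ(A)=\{(e,h)\ :\ e\in\mathcal O(A),\ h\colon FA\to Z,\ h\,Fe=h\},$$
$$\overline{(e,h)}=e,\qquad (e,h)f=(\overline{ef},\,h\,Ff).$$
The action is well defined because $h\,Ff\,F\overline{ef}=h\,Fe\,Ff=h\,Ff$, and it is functorial by (1). The restriction presheaf axioms reduce to $h\,Fe=h$, (R3) and (R4).

We check the condition of Lemma 1. Let $(e_i,h_i)$ be a compatible family, which means that $h_i\,Fe_j=h_j\,Fe_i$. Put $e=\bigvee e_i$, so that $Fe=\bigvee Fe_i$. A gluing is a pair $(e,h)$ with $h\,Fe=h$ and $h\,Fe_i=h_i$ for all $i$. There is at most one, since these equations force
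$$h=h\,Fe=\textstyle\bigvee h\,Fe_i=\bigvee h_i.$$
For existence, note that $\bar h_i\le Fe_i\le Fe$. Precomposing $h_i\,Fe_j=h_j\,Fe_i$ with $\bar h_i\bar h_j$ gives $h_i\bar h_j=h_j\bar h_i$. So $h=\bigvee h_i$ exists, and
$$h\,Fe=\textstyle\bigvee_i h_i\,Fe=h,\qquad h\,Fe_j=\bigvee_i h_i\,Fe_j=\bigvee_i h_j\,Fe_i=h_j\,Fe=h_j.$$
Thus $NZ\in\widehat{\mathbf X}$.

By (2), a total map $P\to NZ$ has the form $x\mapsto(\bar x,c_x)$. By (1), its naturality says exactly that $c$ is a $P$-cocone. The requirement $c_x\,F\bar x=c_x$ holds for every $P$-cocone, because $x\bar x=x$. Precomposing with a total map $\alpha$ replaces $(c_x)$ by $(c_{\alpha x})$, so the bijection is natural. ∎

**Lemma 7 (realisation).** *Let $F\colon\mathbf X\to\mathbf E$ be a restriction functor with $\mathbf E$ cocomplete. Then every $P\in\widehat{\mathbf X}$ has a realisation along $F$. A cocontinuous restriction functor $G\colon\mathbf E\to\mathbf E'$, with $\mathbf E'$ cocomplete, takes realisations along $F$ to realisations along $GF$.*

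*Proof.* For each element $x$ of $P$, split $F\bar x=m_xr_x$ through an object $Dx$. Since $m_x$ is total, $\bar r_x=F\bar x$. For an arrow $f\colon xf\to x$ of $\mathrm{el}\,P$, put $Df=r_x\,Ff\,m_{xf}$. By (1),
$$\overline{r_x\,Ff}=\overline{F\bar x\,Ff}=F\overline{xf}=m_{xf}r_{xf}=\bar r_{xf}.$$
Hence (R1) gives
$$Df\,r_{xf}=r_x\,Ff.$$
The maps $r_x$ are epic, so $D$ is a functor, and each $Df$ is total by Lemma 2(a). We thus have a small diagram $D\colon\mathrm{el}\,P\to\mathsf{Tot}\,\mathbf E$.

Every $P$-cocone satisfies $c_x=c_{x\bar x}=c_xm_xr_x$, so it factors uniquely as $c_x=t_xr_x$. By the last display, this gives a bijection between $P$-cocones $c$ and cocones $t$ on $D$ in $\mathbf E$, natural in the vertex. By (1) and Lemma 2(a), $t_x$ is total if and only if $\bar c_x=\bar r_x=F\bar x$.

Realisations therefore correspond to total cocones on $D$ that are colimits in $\mathbf E$. By Lemma 2(b) and the cocompleteness of $\mathbf E$, these are exactly the colimits of $D$ in $\mathsf{Tot}\,\mathbf E$. Such colimits exist, and $G$ preserves them. The splittings $Gm_x\,Gr_x$ exhibit $GD$ as the corresponding diagram for $GF$, which proves the last claim. ∎

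## 6. Proof of Theorem A

**Cocompleteness.** By Lemmas 4 and 5, it remains to show that the inclusion $\mathsf{Tot}\,\widehat{\mathbf X}\to\widehat{\mathbf X}$ preserves colimits. By (5) and Lemma 6 with $F=\mathsf y$,
$$\widehat{\mathbf X}(P,Q)\cong(\mathsf{Tot}\,\widehat{\mathbf X})(P,NQ),$$
naturally in $P\in\mathsf{Tot}\,\widehat{\mathbf X}$. So the inclusion is a left adjoint and preserves colimits.

Now let $\mathbf E$ be a cocomplete join restriction category. By Lemmas 3 and 4, the functor $(-)\circ\mathsf y$ takes values in $\mathbf{jrCat}(\mathbf X,\mathbf E)$.

**Essential surjectivity.** Let $F\colon\mathbf X\to\mathbf E$ be a join restriction functor. For each $P$, choose a realisation $(u_x\colon FA\to LP)$ by Lemma 7. For any map $\alpha\colon P\to Q$, total or not, the family $(u_{\alpha x})$ is a $P$-cocone. So the equations
$$L\alpha\;u_x=u_{\alpha x}$$
define a functor $L\colon\widehat{\mathbf X}\to\mathbf E$. It preserves restrictions, because the $u_x$ are jointly epic and
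$$\overline{L\alpha}\;u_x=u_x\,\overline{u_{\alpha x}}=u_x\,F\overline{\alpha x}=u_{x\,\overline{\alpha x}}=L\bar\alpha\;u_x.\tag{6}$$

By Lemma 6,
$$\mathbf E(LP,Z)\cong(\mathsf{Tot}\,\widehat{\mathbf X})(P,NZ),$$
naturally in $P\in\mathsf{Tot}\,\widehat{\mathbf X}$. So $L\colon\mathsf{Tot}\,\widehat{\mathbf X}\to\mathbf E$ is a left adjoint and preserves colimits. By Lemma 2(b), $L$ is a cocontinuous restriction functor.

Since $1_A$ is terminal in $\mathrm{el}(\mathsf yA)$, the map $u_{1_A}\colon FA\to L\mathsf yA$ is invertible, and hence total. For $f\colon A\to B$ we have $L\mathsf yf\;u_{1_A}=u_f=u_{1_B}\,Ff$. Thus $F\cong L\mathsf y$ in $\mathbf{jrCat}(\mathbf X,\mathbf E)$.

**Full faithfulness.** Let $G,H\colon\widehat{\mathbf X}\to\mathbf E$ be cocontinuous restriction functors, and let $\theta\colon G\mathsf y\Rightarrow H\mathsf y$ have total components. A natural extension $\Theta\colon G\Rightarrow H$ of $\theta$ must satisfy
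$$\Theta_P\;G\hat x=H\hat x\;\theta_A\qquad(x\in PA).$$
The right-hand sides form a $P$-cocone under $G\mathsf y$. By (5) and Lemma 7, $(G\hat x)$ is a realisation of $P$ along $G\mathsf y$. So these equations have a unique solution $\Theta_P$.

Taking $x=1_A$ gives $\Theta_{\mathsf yA}=\theta_A$. For $\alpha\colon P\to Q$, both $\Theta_Q\,G\alpha$ and $H\alpha\,\Theta_P$ compose with $G\hat x$ to give $H\widehat{\alpha x}\;\theta_A$, so $\Theta$ is natural. Finally, (1) and (3) give
$$\overline{\Theta_P\,G\hat x}=\overline{H\mathsf y\bar x\;\theta_A}=\overline{\theta_A\;G\mathsf y\bar x}=G\mathsf y\bar x=\overline{G\hat x},$$
so $\Theta_P$ is total by Lemma 2(a). This proves Theorem A. ∎

**Remark.** Omit Lemmas 1 and 3, the covers, and every verification concerning joins. What remains proves the Garner–Lin theorem [4] that restriction presheaves form the free cocompletion of a small restriction category.

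## 7. Proof of Theorem B

An *$\mathcal M$-category* $(\mathbf C,\mathcal M)$ is a category with a class of monomorphisms that contains the isomorphisms and is closed under composition. Pullbacks of $\mathcal M$-maps along arbitrary maps must exist and lie in $\mathcal M$.

The maps of the restriction category $\mathsf{Par}(\mathbf C,\mathcal M)$ are isomorphism classes of spans $(m,f)$ with $m\in\mathcal M$. They compose by pullback, and $\overline{(m,f)}=(m,m)$. The total maps form a copy of $\mathbf C$, and $m\mapsto(m,m)$ is an order isomorphism $\mathsf{Sub}_{\mathcal M}(A)\cong\mathcal O(A)$. We use the following part of the Cockett–Lack theorem [2, Theorem 3.4].

> **(CL)** A split restriction category $\mathbf E$ is isomorphic to $\mathsf{Par}(\mathsf{Tot}\,\mathbf E,\mathcal R)$. Here $\mathcal R$ is the class of *restriction monics*, the maps $m$ occurring in splittings $mr$ of restriction idempotents.

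The $\mathcal M$-category $(\mathbf C,\mathcal M)$ is *geometric* if $\mathsf{Par}(\mathbf C,\mathcal M)$ is a join restriction category. Its topology is generated by the families of $\mathcal M$-maps into $A$ whose join in $\mathsf{Sub}_{\mathcal M}(A)$ is $1_A$.

The $\mathcal M$-category $\mathsf{Sh}_{\mathcal M}(\mathbf C)$ consists of the sheaves for this topology, with the following class $\mathcal M_{\mathsf{Sh}}$. A map belongs to it if its pullback along every map out of a sheafified representable is the sheafified Yoneda image of an $\mathcal M$-map.

*Proof of Theorem B.* Put $\mathbf X=\mathsf{Par}(\mathbf C,\mathcal M)$.

**The total maps agree.** The functor $\mathbf C\to\mathbf K$ given by $A\mapsto(A,1)$ is fully faithful. If $e\in\mathcal O(A)$ corresponds to the $\mathcal M$-map $m\colon U\to A$, then $m\colon(U,1)\to(A,e)$ is an isomorphism in $\mathbf K$. So this functor is an equivalence. Up to isomorphism, it identifies $\mathcal M$-maps with inclusions. Since $\mathsf{Sub}_{\mathcal M}(A)\cong\mathcal O(A)$, it also identifies the two kinds of cover. Lemma 5 now gives
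$$\mathsf{Tot}\,\widehat{\mathbf X}\simeq\mathsf{Sh}(\mathbf K)\simeq\mathsf{Sh}(\mathbf C).$$
This equivalence sends $\mathsf yA$ to $\mathbf C(-,A)$. Hence representables are sheaves, and sheafification can be dropped from the definition of $\mathcal M_{\mathsf{Sh}}$.

**The monics agree.** Maps in $\mathcal M_{\mathsf{Sh}}$ are monic, since all their pullbacks to representables are monic. Transported to $\mathbf K$, the $\mathcal M_{\mathsf{Sh}}$-subobjects of $Q^\circ$ are therefore the subsheaves $S$ with the following property. For each $x\in QA$ there is a restriction idempotent $e_x\le\bar x$, necessarily unique, such that
$$xf\in S\iff e_xf=f\qquad\text{for all arrows }f\text{ of }\mathbf K\text{ into }(A,\bar x).\tag{7}$$
The restriction monics into $Q$ are, up to isomorphism, the inclusions $Q_\varepsilon\subseteq Q$ from the proof of Lemma 4. We show that these two classes coincide.

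Given a restriction idempotent $\varepsilon$ on $Q$, put $e_x=\overline{\varepsilon x}$. For $f$ as in (7), equation (1) gives $\overline{xf}=\bar f$ and $\overline{\varepsilon(xf)}=\overline{e_xf}$. By (2), $xf$ is fixed by $\varepsilon$ if and only if $\overline{e_xf}=\bar f$. By (R4), this holds if and only if $e_xf=f$. So $(Q_\varepsilon)^\circ$ satisfies (7).

Conversely, let $S$ satisfy (7), and put $\varepsilon x=xe_x$. For any $f\colon B\to A$ in $\mathbf X$, apply (4) to the arrow $\bar xf\colon(B,\overline{xf})\to(A,\bar x)$. Uniqueness in (7) gives $e_{xf}=\overline{e_xf}$. Hence
$$\varepsilon(xf)=xf\,\overline{e_xf}=xe_xf=(\varepsilon x)f,\qquad \bar\varepsilon x=x\,\overline{xe_x}=\varepsilon x.$$
So $\varepsilon$ is a restriction idempotent on $Q$. Taking $f$ to be the identity of $(A,\bar x)$ in (7) gives
$$x\in S\iff e_x=\bar x\iff\varepsilon x=x.$$
Thus $S=(Q_\varepsilon)^\circ$.

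**Conclusion.** We have an equivalence of $\mathcal M$-categories $(\mathsf{Tot}\,\widehat{\mathbf X},\mathcal R)\simeq\mathsf{Sh}_{\mathcal M}(\mathbf C)$. Taking partial maps and using (CL) gives an equivalence of restriction categories
$$\widehat{\mathbf X}\simeq\mathsf{Par}(\mathsf{Sh}_{\mathcal M}(\mathbf C)).$$
Such an equivalence is bijective on hom-sets, and it preserves and reflects order and compatibility. So the right-hand side is a join restriction category, and the equivalence preserves joins. ∎

## References

1. N. Arkor and D. McDermott, *Presheaves and cocompletions in formal category theory*, arXiv:2604.22370 (2026).
2. J. R. B. Cockett and S. Lack, *Restriction categories I: categories of partial maps*, Theoret. Comput. Sci. 270 (2002), 223–259.
3. J. R. B. Cockett and S. Lack, *Restriction categories III: colimits, partial limits and extensivity*, Math. Structures Comput. Sci. 17 (2007), 775–817.
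4. R. Garner and D. Lin, *Cocompletion of restriction categories*, Theory Appl. Categ. 35 (2020), 809–844; arXiv:1610.07164.
5. X. Guo, *Products, joins, meets, and ranges in restriction categories*, PhD thesis, University of Calgary, 2012.
6. M. Grandis, *Cohesive categories and manifolds*, Ann. Mat. Pura Appl. 157 (1990), 199–244.
7. P. T. Johnstone, *Sketches of an Elephant: A Topos Theory Compendium*, Oxford University Press, 2002.
8. D. Lin, *Presheaves over a join restriction category*, arXiv:1801.07390 (2018).
9. D. Lin, *Restriction presheaves and restriction colimits*, PhD thesis, Macquarie University.
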